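# A maximum principle for the continuity of Lyapunov exponents over Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Malheiro–Viana theorem that the Lyapunov exponents of $\mathrm{GL}(2,\mathbb R)$-cocycles over Markov shifts depend continuously on the matrices and the transition probabilities. The coupling and energy argument is replaced by maximizing one ratio over arcs of the projective line. Read literally, the theorem has exceptions, which occur when a zero transition probability becomes positive. We determine them exactly, and our proof gives continuity at every point where continuity holds.

## 1. Introduction

Let $X=\{1,\dots,q\}$. Let $P$ be an irreducible stochastic matrix on $X$, with stationary probability vector $p$ and stationary Markov measure $\mu$ on $X^{\mathbb N}$. For $A:X\to \mathrm{GL}(2,\mathbb R)$ put $A^n(x)=A(x_{n-1})\cdots A(x_0)$. The Lyapunov exponents are the $\mu$-almost sure limits
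$$
\lambda_+(A,P)=\lim_n\frac1n\log\|A^n(x)\|,\qquad
\lambda_-(A,P)=\lim_n\frac1n\log\|A^n(x)^{-1}\|^{-1}.
$$
The main theorem of Malheiro and Viana [MV] states that $\lambda_\pm$ are continuous on the space of pairs $(A,P)$ with $P$ aperiodic, meaning that some power of $P$ is positive. The topology is that of the coefficients.

### Previous results

Furstenberg and Kifer [FKi] showed that, for independent matrices, a discontinuity requires an invariant subspace with slower growth. Bocker and Viana [BV] proved continuity for independent $2\times2$ matrices, including that case. A second proof, by couplings and energy, is due to Avila, Eskin and Viana. It appears in [V, Chapter 10] in dimension two and in [AEV] in all dimensions.

Malheiro and Viana adapted the energy method to Markov shifts. Backes, Brown and Butler [BBB] extended it to cocycles with invariant holonomies over a fixed subshift of finite type. These two are the proofs I know that cover reducible Markov cocycles.

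Moduli of continuity for independent matrices are obtained in [DK, TV], and recently in [Ba, BSTV], which build on [AEV]. For Markov cocycles, [CDKM] proves Hölder continuity under an irreducibility assumption on the cocycle when $\lambda_+>\lambda_-$. Tall [T] gives a logarithmic modulus when $\lambda_+=\lambda_-$ and the transition graph is fixed.

### A necessary correction

The statement in [MV] allows zero entries of $P$ to become positive. In that generality it is false, as the following Markov version of Kifer's example [Ki] shows.

**Example.** For $0\le s<1$ let
$$
A(1)=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\quad
A(2)=A(3)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
P_s=\begin{pmatrix}1/2&1/2&0\\ s&0&1-s\\ 1&0&0\end{pmatrix}.
$$
Every $P_s$ is aperiodic. For $s=0$, the symbol $2$ is always followed by $3$, so the two swaps cancel. Hence $\lambda_+(A,P_0)=p_1\log2=\frac12\log 2$.

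For $s>0$, the six-state chain recording the current symbol and the current image of a coordinate axis is irreducible. Its stationary law gives equal weight to the two axes over each symbol. So the factors $2$ and $1/2$ occur with equal frequency, both axes have growth rate $0$, and $\lambda_+(A,P_s)=0$.

The argument of [MV] tacitly uses positivity of the entries of $P$. For instance, the end of the proof of Lemma 4.4 (arXiv version) asserts that the shift maps a cylinder $[0;j]$ onto a set of full measure.

### Results

Let $\mathbb P$ be the real projective line. For $v\in\mathbb P$ and a matrix $B$, write $\|B|_v\|$ for the norm of $B$ on the line $v$.

An *invariant section* is a family of lines $V=(V_i)_{i\in X}$ with $A(i)V_i=V_j$ whenever $P_{ij}>0$. Its exponent is
$$
\chi(V)=\sum_i p_i\log\|A(i)|_{V_i}\|.
$$
When $\lambda_+>\lambda_-$, call $V$ *fast* if $\chi(V)=\lambda_+$ and *slow* if $\chi(V)=\lambda_-$.

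A pair $(i,j)\in X^2$ is a *switch* of $(A,P)$ if $\lambda_+>\lambda_-$, there are a fast section $U$ and a slow section $L$, and
$$
A(i)U_i=L_j .
$$
We check in Section 2 that $U_j\neq L_j$ for every $j$. So a switch always has $P_{ij}=0$. In the example, $(2,1)$ is a switch of $(A,P_0)$.

**Theorem 1.** *Let $(A_k,P_k)\to(A,P)$ with $P$ irreducible. Suppose that $(P_k)_{ij}=0$ for every $k$ and every switch $(i,j)$ of $(A,P)$. Then $\lambda_\pm(A_k,P_k)\to\lambda_\pm(A,P)$.*

In particular:

* $\lambda_\pm$ are jointly continuous on the set of pairs with any fixed irreducible transition graph.
* With no restriction on the perturbation, $\lambda_\pm$ are continuous at every pair without a switch. This includes every pair for which all entries of $P$ are positive.

**Theorem 2.** *If $(A,P)$ has a switch, then $\lambda_+(A,\cdot)$ and $\lambda_-(A,\cdot)$ are discontinuous at $P$.*

Aperiodicity is an open condition. Hence the assertion of [MV] is true at $(A,P)$ exactly when $(A,P)$ has no switch, and Theorem 1 proves it at all these points.

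### What is new

The main contribution is the proof of Theorem 1. As in earlier proofs, one must prevent measures $\eta^k$ attached to the perturbed cocycles from concentrating at a slow section. We do this by choosing an arc $I$ near that section which maximizes
$$
\frac{\eta^k(I)-\varepsilon}{|I|^\delta}.
$$
On average, the preimages of $I$ have essentially the same mass as $I$ but are shorter. This contradicts maximality. Subtracting $\varepsilon$ forces the maximizing arc towards the slow section, so there are no boundary terms.

This argument, Step 3 below, replaces Sections 7–9 of [MV]: the couplings, the energy, the recoupling constructions, and the separate cases of large and small atoms. In addition, we take $\eta^k$ to be a finite average of images of Lebesgue measure. This removes the need for Furstenberg's variational formula and for the analysis of perturbations with atomic stationary measures. To my knowledge, the exact description of the discontinuity set is also new.

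Several ingredients are borrowed. The reduction to a slow section follows the idea of [FKi], and vectors of measures come from [MV]. The averaging is that of Krylov and Bogolyubov. The use of a small power $\delta$ is a standard device going back to Le Page, and also appears in [MV]. Maximizing mass over arcs is in the spirit of Lévy's concentration function.

## 2. Standard facts and notation

The only outside results we use are the following classical ones. Write $\mu_i$ for $\mu$ conditioned on $x_0=i$.

**Furstenberg–Kesten [FKe].** Put $F_n(A,P)=\frac1n\int\log\|A^n\|\,d\mu$. The sequence $nF_n$ is subadditive, and
$$
\lambda_+=\lim_nF_n=\inf_nF_n,\qquad \lambda_++\lambda_-=\sum_ip_i\log|\det A(i)|. \tag{1}
$$
The last sum is also the almost sure limit of $\frac1n\log|\det A^n(x)|$. The vector $p$ is unique, so it depends continuously on $P$. Hence $\lambda_+$ is upper semicontinuous and $\lambda_++\lambda_-$ is continuous.

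**Oseledets [O].** If $\lambda_+>\lambda_-$, then for almost every $x$ there is a line $E(x)$, measurable in $x$, such that the *growth rate* $\lim_n\frac1n\log\|A^n(x)|_v\|$ equals $\lambda_-$ for $v=E(x)$ and $\lambda_+$ for every other line $v$.

**Recurrence [Ka; N, §§1.7, 1.10].** If a state of a Markov chain has positive mass for a stationary probability, then its mean return time is finite. An irreducible countable chain having a state with finite mean return time has a unique stationary law $\pi$. From every starting state of such a chain, the time averages of any bounded function converge almost surely to its $\pi$-mean.

### Geometry of the projective line

Let $|\cdot|$ denote rotation-invariant length on $\mathbb P$, with $|\mathbb P|=1$. Comparing areas gives
$$
\sin\angle(Bv,Bw)=\frac{|\det B|}{\|B|_v\|\,\|B|_w\|}\,\sin\angle(v,w). \tag{2}
$$
In particular, $B$ stretches length at $v$ by the factor $|\det B|/\|B|_v\|^2$.

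Suppose $\lambda_+>\lambda_-$. For an invariant section $V$, the line $V_i$ has growth rate $\chi(V)$, $\mu_i$-almost surely. So $V$ is either fast or slow. Two distinct invariant sections $V,W$ differ at every $i$, because $P$ is irreducible. The angles $\angle(V_i,W_i)$ are then bounded below, and (2) with $B=A^n(x)$ gives $\chi(V)+\chi(W)=\lambda_++\lambda_-$. Thus **there is at most one fast section and at most one slow section**, and they differ at every $i$.

### The projective chain

Consider the Markov chain on $X\times\mathbb P$ that moves from $(i,v)$ to $(j,A(i)v)$ with probability $P_{ij}$. Its trajectory from $(i,v)$ is $(x_n,A^n(x)v)$, where $x$ has law $\mu_i$.

A vector $\eta=(\eta_i)_{i\in X}$ of probabilities on $\mathbb P$ represents the law $\sum_ip_i\,\delta_i\times\eta_i$. One step of the chain sends $\eta$ to $T\eta$, where
$$
(T\eta)_j=\sum_iR_{ji}\,A(i)_*\eta_i,\qquad R_{ji}=\frac{p_iP_{ij}}{p_j}.
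$$
The matrix $R$ is stochastic and irreducible, with stationary vector $p$. Put
$$
\Phi(i,v)=\log\|A(i)|_v\|,\qquad \Lambda(\eta)=\sum_ip_i\int\Phi(i,v)\,d\eta_i(v).
$$
Summing $\Phi$ along trajectories gives
$$
\frac1n\sum_{t=0}^{n-1}\Lambda(T^t\eta)
=\iint\frac1n\log\|A^n(x)|_v\|\,d\eta_{x_0}(v)\,d\mu(x)\le F_n(A,P). \tag{3}
$$

## 3. Proof of Theorem 1

**Lemma.** *Suppose $\lambda_+>\lambda_-$ and $T\eta=\eta$.*

*(a) If $v$ is an atom of $\eta_i$, then $v=V_i$ for some invariant section $V$.*

*(b) If $\Lambda(\eta)<\lambda_+$, then there is a slow section $L$, and $\eta_i\{L_i\}>0$ for some $i$.*

*Proof.* (a) The state $(i,v)$ has finite mean return time. So the projective chain is irreducible on the countable set $C$ of states reachable from $(i,v)$, and has a stationary law $\pi$ there. For every $(j,w)\in C$, the line $w$ has growth rate $\chi=\int\Phi\,d\pi$, $\mu_j$-almost surely. Hence $\chi\in\{\lambda_+,\lambda_-\}$.

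Suppose $C$ contains $(j,w)$ and $(j,w')$ with $w\ne w'$. Choose a finite set $K\subset C$ with $\pi(K)>1/2$. For $\mu_j$-almost every $x$, each of the two trajectories spends more than half of its time in $K$. So they are in $K$ simultaneously infinitely often. At those times the angle between the distinct lines $A^n(x)w$ and $A^n(x)w'$ is bounded below. Then (2) gives $2\chi=\lambda_++\lambda_-$, which is impossible.

Since $P$ is irreducible, $C$ therefore contains exactly one point $(j,V_j)$ for each $j$. The section $V$ is invariant because the chain cannot leave $C$.

(b) Letting $n\to\infty$ in the equality in (3) gives, by bounded convergence,
$$
\Lambda(\eta)=\lambda_+-(\lambda_+-\lambda_-)\int\eta_{x_0}\{E(x)\}\,d\mu(x).
$$
So the integral is positive. There are only countably many atoms, so some atom $v$ of some $\eta_i$ satisfies $\mu_i\{x:E(x)=v\}>0$. The section that (a) provides for this atom is slow. $\square$

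We now prove the theorem. Write $\lambda_\pm=\lambda_\pm(A,P)$, and let $T_k,R^k,\Lambda_k$ be the objects attached to $(A_k,P_k)$. These are defined for large $k$, since $P_k$ is then irreducible.

By (1) it suffices to treat $\lambda_+$. Suppose the conclusion fails. By upper semicontinuity, after passing to a subsequence,
$$
\lim_k\lambda_+(A_k,P_k)<\lambda_+ .
$$
This limit is at least $(\lambda_++\lambda_-)/2$, because the sum of the exponents is continuous. Hence $\gamma:=\lambda_+-\lambda_->0$.

### Step 1. Almost stationary measures with densities

Let $\nu$ be the vector all of whose components are the length measure. Choose $N_k\ge k$ with $F_{N_k}(A_k,P_k)\le\lambda_+(A_k,P_k)+1/k$, and put
$$
\eta^k=\frac1{N_k}\sum_{t=0}^{N_k-1}T_k^t\nu,\qquad\text{so that}\qquad
\eta^k-T_k\eta^k=\frac{\nu-T_k^{N_k}\nu}{N_k}.
$$
Each $\eta^k_j$ has a bounded density, with a bound depending on $k$. For every arc $I$,
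$$
\eta^k_j(I)\le\sum_iR^k_{ji}\,\eta^k_i\big(A_k(i)^{-1}I\big)+|I|. \tag{4}
$$

Pass to a subsequence along which $\eta^k\to\eta$ weakly. Then $T\eta=\eta$. By (3) we have $\Lambda_k(\eta^k)\le F_{N_k}(A_k,P_k)$, so $\Lambda(\eta)<\lambda_+$. The Lemma gives a slow section $L$, a symbol $i_*$ and a number $\varepsilon>0$ with
$$
\eta_{i_*}\{L_{i_*}\}>\varepsilon .
$$
Weak convergence, applied to closed neighbourhoods of a point $w$, also gives
$$
\limsup_k\eta^k_i(J_k)\le\eta_i\{w\}\quad\text{whenever the arcs $J_k$ converge to }\{w\}. \tag{5}
$$

### Step 2. Inverse maps contract near $L$ on average

By (2), $A(i)^{-1}$ stretches length at the point $A(i)L_i$ by the factor
$$
c_i=\frac{\|A(i)|_{L_i}\|^2}{|\det A(i)|}.
$$
Since $L$ is slow, $\sum_ip_i\log c_i=2\lambda_--(\lambda_++\lambda_-)=-\gamma$. We claim that there are $\delta\in(0,1)$ and weights $h_i>0$ such that
$$
\sum_iR_{ji}\,h_i\,c_i^\delta<h_j\qquad\text{for every }j. \tag{6}
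$$

The kernel of $\mathrm{Id}-R$ consists of the constant vectors, so its range consists of all vectors of $p$-mean zero. We can therefore solve
$$
u_j-\sum_iR_{ji}u_i=\gamma+\sum_iR_{ji}\log c_i\qquad(j\in X).
$$
Put $h_i=e^{\delta u_i}$. As a function of $\delta$, the difference $\sum_iR_{ji}h_ic_i^\delta-h_j$ vanishes at $0$ and has derivative $-\gamma$ there. So (6) holds for small $\delta>0$. Fix such a $\delta$.

### Step 3. The maximum principle

For each $j$, choose a small closed arc $B_j$ centred at $L_j$ with $\eta_j(B_j\setminus\{L_j\})<\varepsilon$. Define
$$
M_k=\sup\left\{\frac{\eta^k_j(I)-\varepsilon}{h_j\,|I|^\delta}\ :\ j\in X,\ I\subset B_j\text{ a closed arc},\ |I|>0\right\}.
$$
Every arc $I$ centred at $L_{i_*}$, however short, satisfies $\liminf_k\eta^k_{i_*}(I)\ge\eta_{i_*}\{L_{i_*}\}>\varepsilon$. Hence $M_k\to\infty$.

For fixed $k$ the densities are bounded. So the ratio is continuous in the endpoints of $I$, and it is negative for very short arcs. For large $k$ the supremum is therefore finite and attained at some pair $(j,I_k)$:
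$$
\eta_j^k(I_k)-\varepsilon=h_j\,M_k|I_k|^\delta>0. \tag{7}
$$
Since $M_k\to\infty$, this forces $|I_k|\to0$. Passing to a subsequence, we may assume that $j$ is constant and that $I_k$ converges to a point $z\in B_j$. By (5) and (7), $\eta_j\{z\}\ge\varepsilon$. The choice of $B_j$ then gives $z=L_j$.

For each $i$, the arcs $J_{k,i}=A_k(i)^{-1}I_k$ converge to the point $w_i=A(i)^{-1}L_j$. We claim that
$$
\limsup_k\ R^k_{ji}\,\frac{\eta^k_i(J_{k,i})-\varepsilon}{M_k|I_k|^\delta}\ \le\ R_{ji}\,h_i\,c_i^\delta. \tag{8}
$$

* **Case $w_i=L_i$.** This holds whenever $P_{ij}>0$. For large $k$ we have $J_{k,i}\subset B_i$, so $\eta^k_i(J_{k,i})-\varepsilon\le h_iM_k|J_{k,i}|^\delta$ by the definition of $M_k$. Since $|J_{k,i}|/|I_k|\to c_i$, (8) follows.

* **Case $w_i\ne L_i$.** If $w_i$ is not an atom of $\eta_i$, then by (5) the numerator in (8) is eventually negative. If $w_i$ is an atom, the Lemma gives an invariant section $U\neq L$ with $U_i=w_i$. This section is fast, so $(i,j)$ is a switch, and $R^k_{ji}=0$ by hypothesis. Either way, the left side of (8) is at most $0$.

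Now take $I=I_k$ in (4). Subtract $\varepsilon=\sum_iR^k_{ji}\varepsilon$ from both sides and divide by $M_k|I_k|^\delta$. By (7),
$$
h_j\le\sum_iR^k_{ji}\,\frac{\eta^k_i(J_{k,i})-\varepsilon}{M_k|I_k|^\delta}+\frac{|I_k|^{1-\delta}}{M_k}.
$$
Letting $k\to\infty$ and using (8), we obtain $h_j\le\sum_iR_{ji}h_ic_i^\delta$. This contradicts (6) and proves Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

This section only shows that the exceptions are real. It is not needed for continuity.

Let $(a,b)$ be a switch, with fast section $U$ and slow section $L$. Write $\lambda_\pm=\lambda_\pm(A,P)$ and $\gamma=\lambda_+-\lambda_-$. Let $n\geq2$ range over the powers of $2$. Define $P_n$ by multiplying row $a$ of $P$ by $1-1/n$ and setting the entry $(a,b)$, which was zero, equal to $1/n$. Then $P_n\to P$. Let $p^{(n)}$ and $\mu^{(n)}$ be the stationary vector and Markov measure of $P_n$.

With $\sigma$ the shift, put
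$$
\Delta_n(x)=\log\|A^n(x)\|+\log\|A^n(\sigma^nx)\|-\log\|A^{2n}(x)\|\ \ge0 .
$$
By (1),
$$
\lambda_+(A,P_n)\le F_{2n}(A,P_n)=F_n(A,P_n)-\frac1{2n}\int\Delta_n\,d\mu^{(n)}. \tag{9}
$$
If $m$ is a fixed power of $2$ and $n\ge m$, subadditivity gives $F_n(A,P_n)\le F_m(A,P_n)$, and the right side tends to $F_m(A,P)$. Hence $\limsup_nF_n(A,P_n)\le\lambda_+$. It therefore suffices to find events $G_n$, with probability bounded below, on which $\Delta_n\ge\gamma n/2$.

**The events.** Fix $\theta\in(0,1/2)$, to be chosen small. For a word $y=y_0\cdots y_{m-1}$, let $[y]$ be its cylinder and put $A_y=A(y_{m-1})\cdots A(y_0)$. Call $y$ *typical* if $\mu[y]>0$ and
$$
\Big|\log\|A_y|_{U_{y_0}}\|-m\lambda_+\Big|\le\theta m,\qquad
\Big|\log\|A_y|_{L_{y_0}}\|-m\lambda_-\Big|\le\theta m .
$$
By the ergodic theorem, the total $\mu$-measure of the typical words of length $m$ tends to $1$. So for large $m$, those ending in $a$ have measure at least $p_a/2$, and those starting with $b$ have measure at least $p_b/2$.

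Let $G_n$ be the union of the cylinders $[yz]$ such that, for some integer $0\le t\le\theta n$,

* $y$ is typical, has length $n+t$, and ends in $a$;
* $z$ is typical, has length $n-t$, and starts with $b$.

**Their probability.** These cylinders are disjoint, because the transition $ab$ occurs exactly once in $yz$. For large $n$,
$$
\mu^{(n)}[yz]\ \ge\ \frac{p^{(n)}_{y_0}}{p_{y_0}}\Big(1-\frac1n\Big)^{2n}\frac1n\,\mu[y]\,\mu[z]\ \ge\ \frac{\mu[y]\,\mu[z]}{10n}.
$$
Summing over $y$, $z$ and $t$ gives $\mu^{(n)}(G_n)\ge\theta p_ap_b/40$.

**The loss of growth.** Let $x\in[yz]$ with $y,z$ as above, and let $n\ge1/\theta$. The implied constants below depend only on $(A,P)$. The matrices $A^n(x)$ and $A^n(\sigma^nx)$ differ from $A_y$ and $A_z$, respectively, by $t$ factors at one end. Therefore
$$
\log\|A^n(x)\|+\log\|A^n(\sigma^nx)\|\ge2n\lambda_+-O(\theta n).
$$

For each $i$, the norm of any matrix is at most a constant times the larger of its norms on $U_i$ and $L_i$. In particular, $\log\|A_z\|\le n\lambda_++O(\theta n)$. Since $A_yU_{y_0}=A(a)U_a=L_b$, the matrix $A^{2n}(x)=A_zA_y$ satisfies
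$$
\|A^{2n}(x)|_{U_{y_0}}\|=\|A_z|_{L_b}\|\,\|A_y|_{U_{y_0}}\|,\qquad
\|A^{2n}(x)|_{L_{y_0}}\|\le\|A_z\|\,\|A_y|_{L_{y_0}}\| .
$$
Each right side has one fast factor and one slow factor. So
$$
\log\|A^{2n}(x)\|\le n(\lambda_++\lambda_-)+O(\theta n).
$$
Thus $\Delta_n\ge\gamma n-O(\theta n)\ge\gamma n/2$ on $G_n$, provided $\theta$ is small enough. By (9),
$$
\limsup_n\lambda_+(A,P_n)\le\lambda_+-\frac{\gamma\,\theta\, p_ap_b}{160}<\lambda_+ .
$$
So $\lambda_+(A,\cdot)$ is discontinuous at $P$. The sum of the exponents is continuous, so $\lambda_-(A,\cdot)$ is discontinuous at $P$ as well. $\blacksquare$
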